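# Exact equational theories for pure and mixed Gaussian processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Booth, Carette and Comfort gave generators and equations for pure Gaussian quantum mechanics with infinite squeezing, identifying processes up to non-zero scalars. We remove the restrictions on both purity and scalars. We construct a compact prop of tempered Gaussian kernels in which convergent composites keep their exact amplitude, while divergent ones keep their phase and order of divergence. We give complete presentations of this prop, of its classical part, and of the prop of all completely positive Gaussian kernels. Forgetting scalars in the first recovers positive affine Lagrangian relations.

With linear combinations of diagrams and one further generator, we also obtain a complete calculus for a non-Gaussian fragment. It contains Fock states, photon counting and finite superpositions of Gaussian states.

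## 1 Introduction

Diagrammatic reasoning about quantum processes relies on bending wires. For a bosonic mode this requires Dirac deltas, whose composites can diverge. Booth, Carette and Comfort [1] avoid the divergences by working in phase space. Their main theorem is a presentation $\mathsf{GSA}_{\mathbb C}^+\cong\mathsf{AffLagRel}_{\mathbb C}^+$ of positive affine Lagrangian relations, from which they also derive a presentation of classical Gaussian relations.

This semantics has three limitations. It has only two scalars, so it cannot express amplitudes or probabilities. It has no discarding, so it cannot express loss or thermal noise. It also has no single-photon states. We prove completeness theorems addressing each of these.

1. **Exact scalars** (Theorem 5). We present Gaussian kernels with their normalisations and metaplectic phases. Positive affine Lagrangian relations are a quotient (Proposition 9), and there is a classical counterpart (Theorem 10).
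2. **Mixed processes** (Theorem 12). Four families of equations for discarding give a presentation of all completely positive Gaussian kernels, again with exact scalars. Its scalar-free version extends the calculus of [1] directly (Corollary 13).
3. **Non-Gaussian processes** (Theorem 17). One more effect gives a complete linear calculus for the span of Gaussian kernels under differentiation and multiplication by polynomials. This result uses formal sums of diagrams. It does not cover the cubic phase gate or GKP states.

The obstacle to exact scalars is the volume $\Lambda=\int dy$. Rescaling $y$ forces $\Lambda=r\Lambda$ for every $r>0$, so $\Lambda$ cannot be a non-zero complex number. We show that this absorption is the only information lost.

**Related work.** Shaikh, Yeh and Gogioso [3] transfer the theorem of [1] to a ZX-calculus, through an equivalence with the same category of relations. They and Nagayoshi et al. [4] also treat non-Gaussian generators, without a completeness theorem for them. Discarding is axiomatised for real Lagrangian relations in [2], where there is no vacuum. Pantaleoni and Menicucci [5] give matrix update rules for Gaussian channels and leave a diagrammatic language to future work. Bauer and Lloyd [6] give contraction algorithms for quadratic tensors. Complete calculi exist for passive linear optics [7, 8], and for classical Gaussian relations [1, 9, 10]. To our knowledge, none of the three results above was known.

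Several ingredients come from earlier work. The correspondence between Gaussian kernels and positive Lagrangians is classical [11, 12]. Guillemin and Sternberg quantised transversal composites of real Lagrangian relations [13]. Li-Bland and Weinstein [14] index such relations by an integer measuring non-transversality, which is the phase-space counterpart of our degree. They also describe Gabber's idea of quantising by modules over the Weyl algebra, to which Section 6 is related. Our variable elimination follows the sum-over-paths method for qubits [15, 16]. Section 5 uses Selinger's doubling [17] and the discard construction of Carette et al. [18], although the latter alone is incomplete here.

**Structure of paper.** Section 2 fixes the syntax. Section 3 treats pure kernels, Section 4 classical kernels, and Section 5 mixed kernels. Section 6 gives the non-Gaussian extension. Proofs are in Appendix A.

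## 2 Graphical languages

### 2.1 String diagrams

We work in props and write $\oplus$ for the monoidal product. In a compact prop, an arrow $n\to m$ is determined by its **name**, the state $0\to n+m$ obtained by bending its inputs.

Put $\mathrm e(t)=\exp(2\pi it)$. Diagrams are built from the following generators.

- The **affine generators**: copy, delete, add, zero, one, and multiplication by $r\in\mathbb R$.
- The **Lebesgue state** $0\to1$, standing for the constant function $1$.
- Effects $b:2\to0$ and $g:1\to0$, standing for $\mathrm e(xy)$ and $\exp(-\pi x^2)$.
- A scalar for each $c\in\mathbb C$.

Let (A) be the equations saying that copy and delete form a cocommutative comonoid, that the other affine generators are comonoid homomorphisms, and that add, zero and the multiplications satisfy the vector space axioms. These present the prop of real affine maps [19].

### 2.2 Scalable notation

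A **weight** is a formal product of scalars and of factors $b(\ell,\ell')$ and $g(\ell)$, where $\ell,\ell'$ are real affine forms. Given a weight $W$ and an affine map $f$, the **term**
$$x\mapsto\int dy\;W(x,y)\,|f(x,y)\rangle$$
denotes the following diagram. Create a Lebesgue state for each coordinate of $y$, compute $f$ and the arguments of all factors by an affine map, and feed those arguments to the effects.

Using (A), every diagram can be written as a term. Terms compose by substitution and multiplication of weights, and the order of factors and integration variables is immaterial. We write $\Lambda=\int dy\,1$ for the Lebesgue state followed by delete.

A complex polynomial $Q$ of degree at most two is **admissible** if $\operatorname{Im}Q$ is bounded below on real arguments. Equivalently, $\operatorname{Im}Q$ is a constant plus a sum of squares of real affine forms. Thus the functions defined by weights are exactly the functions $c\,\mathrm e(Q)$ with $Q$ admissible.

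## 3 Pure Gaussians

### 3.1 Gaussian kernels

**Definition 1.** A **Gaussian kernel** on $\mathbb R^d$ is a tempered distribution
$$u(\varphi)=c\int_{\mathbb R^N}\mathrm e(Q(v))\,\varphi(F(v))\,dv,$$
where $c\ne0$, $Q$ is admissible, and $F:\mathbb R^N\to\mathbb R^d$ is injective and affine. The set $\mathsf{Ker}(n,m)$ consists of $0$ and the symbols $\Lambda^ku$, where $u$ is a Gaussian kernel on $\mathbb R^{n+m}$ and $k\in\mathbb N$ is the **degree**. When $k\geq1$, we identify $\Lambda^ku$ with $\Lambda^k(ru)$ for all $r>0$.

Let $\varphi_w(z)=\exp(-\pi|z|^2)\,\mathrm e(w\cdot z)$. The **transform** $\hat u(w)=u(\varphi_w)$ is a Fourier transform of $\exp(-\pi|z|^2)u$, so it determines any tempered distribution $u$. By Hahn–Banach, the $\varphi_w$ therefore span a dense subspace of Schwartz space.

For a term with weight $c\,\mathrm e(Q)$, put $v=(x,y)$ and $F(v)=(x,f(x,y))$. Define
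$$Q_w=Q+\tfrac i2|F|^2+w\cdot F,\qquad J_\varepsilon(w)=c\int\mathrm e(Q_w(v))\exp(-\pi\varepsilon|v|^2)\,dv .$$

**Proposition 2.** *As $\varepsilon\downarrow0$, either $J_\varepsilon$ tends pointwise to $0$ faster than every power of $\varepsilon$, or $\varepsilon^{k/2}J_\varepsilon\to\hat u$ pointwise for a unique $k\in\mathbb N$ and a unique Gaussian kernel $u$.*

The **value** $[\![D]\!]$ of the diagram is $0$ in the first case and $\Lambda^ku$ in the second. A diagram and its name have the same value.

**Definition 3.** Let $u,u'$ be given by $(c,Q,F)$ and $(c',Q',F')$. Their composite $u'\circ u$ is the value of
$$cc'\int dv\,dv'\,dt\;\mathrm e\big(Q(v)+Q'(v')+t\cdot(F_{\rm out}v-F'_{\rm in}v')\big)\,|F_{\rm in}v,F'_{\rm out}v'\rangle .$$
The monoidal product is the tensor product of distributions. Powers of $\Lambda$ multiply, and $0$ is absorbing.

This is the usual composition of kernels, with the delta function on the shared wires written as a Fourier integral.

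### 3.2 Graphical presentation

**Definition 4.** The prop $\mathsf{GGI}$ (**graphical Gaussian integration**) has the generators of Section 2, subject to (A) and the following equations. The parameters $r,\theta,\beta$ are real.

| Rule | Equations |
|---|---|
| (S) | $c\oplus c'=cc'$, and the scalar $1$ is the empty diagram |
| (Z) | $0\,\vert x\rangle=0\,\vert 0\rangle$ |
| (B) | $b(x,y)=b(y,x)$, $\quad b(x+x',y)=b(x,y)b(x',y)$, $\quad b(0,y)=1$, $\quad b(rx,y)=b(x,ry)$, $\quad b(r,1)=\mathrm e(r)$ |
| (G) | $g(x)g(y)=g(x\cos\theta-y\sin\theta)\,g(x\sin\theta+y\cos\theta)$, $\quad g(r)=\exp(-\pi r^2)$ |
| (I1) | $\int dy\,\vert y+x\rangle=\int dy\,\vert y\rangle$, $\quad\int dy\,\vert ry\rangle=\lvert r\rvert^{-1}\int dy\,\vert y\rangle$ for $r\neq0$ |
| (I2) | $\int ds\,dt\;b(s,t)\,\vert s\rangle=\vert 0\rangle$ |
| (I3) | $\int dt\;b(t,1)=0$ |
| (I4) | $\int dt\;b(t,\pm t/2)=\exp(\pm i\pi/4)$ |
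| (I5) | $\int dt\;g(t)\,b\big(t,x+\tfrac{\beta t}2\big)=(1-i\beta)^{-1/2}\,g\Big(\tfrac{x}{\sqrt{1+\beta^2}}\Big)\,b\Big(x,\tfrac{-\beta x}{2(1+\beta^2)}\Big)$ |

The cup is $\int dy\,|y,y\rangle$ and the cap is $(x,x')\mapsto\int dt\,b(t,x-x')$. The snake equations follow from (B), (I1) and (I2).

**Theorem 5.** *Definition 3 makes $\mathsf{Ker}$ a compact prop, and the value map is an isomorphism $\mathsf{GGI}\cong\mathsf{Ker}$.*

To compare with Hilbert space semantics, call a diagram **tame** if its value has degree $0$ and is the kernel of a continuous operator between Schwartz spaces. Examples include Gaussian unitaries, preparations of normalisable Gaussian states, and projections onto those states or onto position eigenstates.

**Proposition 6.** *Composites and monoidal products of tame diagrams are tame, and denote the composites and tensor products of the corresponding operators.*

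**Example 7.** Let $\mathcal F=\big(x\mapsto\int dy\,b(x,y)|y\rangle\big)$ and $\mathcal S=\big(x\mapsto\mathrm e(x^2/2)|x\rangle\big)$. Then
$$(\mathcal F\mathcal S)^3=\Big(x\mapsto\int dy\,dz\,dw\;\mathrm e\big(\tfrac12(x+y+z)^2+z(w-x)\big)|w\rangle\Big)=\exp(i\pi/4)\cdot1_1,$$
by (I1), (I4) and (I2). The relational semantics cannot see this phase.

**Remark 8.** Deleting the output in (I1) gives $r\Lambda=\Lambda$ for $r>0$. However, both sides of every axiom have value zero or degree $0$. By Theorem 5, any interpretation of the generators which respects divergence-free identities factors through $\mathsf{Ker}$. No such interpretation can distinguish more diagrams.

### 3.3 Positive Lagrangian relations

On $V_n=\mathbb C^n\times\mathbb C^n$, put $\omega((q,p),(q',p'))=p\cdot q'-q\cdot p'$ and $h(v)=\omega(v,\bar v)/2i$. Following [1], a non-empty affine Lagrangian subspace is **positive** if it contains a real point and $h\geq0$ on its direction space. For relations, the forms are negated on the input. The empty relation is also positive.

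To a term with weight $c\,\mathrm e(Q)$, $c\neq0$, associate
$$L=\big\{((x,p),(f(x,y),p')):\ \partial_y(Q-p'\cdot f)=0,\ \ \partial_x(Q-p'\cdot f)=-p\big\},$$
where all variables are complex. If $c=0$, put $L=\varnothing$.

**Proposition 9.** *The assignment $L$ is a full prop morphism $\mathsf{GGI}\to\mathsf{AffLagRel}^+_{\mathbb C}$. If $L(D)=L(D')$ and $D'$ has degree $0$, then $D=c\Lambda^jD'$ for some $c\neq0$ and $j\in\mathbb N$. Consequently, imposing $\Lambda=1$ and $c=1$ for all $c\ne0$ gives a presentation of $\mathsf{AffLagRel}^+_{\mathbb C}$.*

## 4 Classical Gaussians

Let $\mathsf{Ker}^{\rm cl}$ consist of $0$ and the $\Lambda^ku$ for which $u$ is a positive measure. Up to scalars, these $u$ are the extended Gaussian distributions of [9].

Let $\mathsf{GGI}^{\rm cl}$ be generated by the affine generators, the Lebesgue state, $g$, scalars $c\geq0$, and an effect $\delta:1\to0$. Impose (A), (S), (Z), (G), (I1) and
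$$\int dy\,\delta(y)|y\rangle=|0\rangle,\qquad\delta(0)=\Lambda,\qquad\delta(r)=0\quad(r\ne0),\qquad\int dt\,g(t)=1.\tag{C}$$

**Theorem 10.** *Interpreting $\delta(x)$ as $\int dt\,b(t,x)$ gives an isomorphism of compact props $\mathsf{GGI}^{\rm cl}\cong\mathsf{Ker}^{\rm cl}$.*

This calculus retains normalising constants, such as the marginal likelihood of an observation.

## 5 Mixed Gaussians

### 5.1 Completely positive kernels

Let $\mathsf{CPKer}(n,m)\subseteq\mathsf{Ker}(2n,2m)$ consist of $0$ and the $\Lambda^k\rho$ satisfying Choi's condition
$$\rho(\varphi\otimes\bar\varphi)\geq0\quad\text{for every Schwartz function $\varphi$ on }\mathbb R^{n+m}.$$
Here each mode has a ket wire and a bra wire, and $\varphi$ is evaluated on the ket wires.

### 5.2 Graphical presentation

The **gates** are the following diagrams, for real $r$ (non-zero in the first):
$$x\mapsto|r|^{1/2}|rx\rangle,\quad x\mapsto|x+r\rangle,\quad x\mapsto\mathrm e(rx^2/2)|x\rangle,\quad\mathcal F,\quad(x,y)\mapsto|x,x+y\rangle.$$
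The **vacuum** is $\mathrm{vac}=2^{1/4}\int dy\,g(y)|y\rangle$.

**Definition 11.** The prop $\mathsf{GGI}^{\rm mix}$ extends $\mathsf{GGI}$ by a **discard** $d:1\to0$. Writing $\lambda=d\circ|0\rangle$, its additional equations are:

| Rule | Equation |
|---|---|
| (D1) | $d^{\oplus k}\circ U=d^{\oplus k}$ for each gate $U:k\to k$ |
| (D2) | $d\circ\mathrm{vac}=1$ |
| (D3) | $\lambda^2=\Lambda$ |
| (D4) | $c=\lvert c\rvert$ |

We interpret a pure diagram $D$ by its double $D\oplus\bar D$, with wires interleaved, and $d$ by the cap. Thus $\lambda$ has value $\Lambda$, while the pure diagram $\Lambda$ now has value $\Lambda^2$.

**Theorem 12.** *This interpretation is an isomorphism of compact props $\mathsf{GGI}^{\rm mix}\cong\mathsf{CPKer}$.*

**Corollary 13.** *Extend $\mathsf{GSA}^+_{\mathbb C}$ by a discard which erases the gates, the vacuum and $|0\rangle$. The result presents $\mathrm{CPM}(\mathsf{AffLagRel}^+_{\mathbb C})$, the prop generated by the cap and the doubles of positive affine Lagrangian relations.*

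The discard construction of [18] only requires discarding to erase isometries. That does not suffice for exact scalars.

**Proposition 14.** *Equation (D3) does not follow from the other equations, even if discarding is required to erase every isometry of $\mathsf{GGI}$.*

### 5.3 Picturing quantum channels

Every Gaussian channel is obtained by preparing Gaussian ancillas, applying a Gaussian unitary and tracing out modes [20]. The doubles of these operations are tame. Proposition 6 and Theorem 12 therefore show that every equality between circuits of Gaussian channels and postselections is derivable, including the success probabilities.

**Example 15.** Random momentum displacement is the channel
$$N_\sigma=(1\oplus d)\circ\Big(x\mapsto2^{1/4}\int dy\,g(y)\,b(x,\sigma y)\,|x,y\rangle\Big).$$
In $N_\sigma\circ N_\tau$, use (G) and (I1) to rotate the two integration variables until only one is coupled to $x$. The resulting rotation of the discarded wires is erased by (D1), and the spare vacuum by (D2). Hence $N_\sigma\circ N_\tau=N_{\sqrt{\sigma^2+\tau^2}}$.

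## 6 Beyond Gaussians

We now allow complex linear combinations of diagrams, with $\circ$ and $\oplus$ bilinear. The scalar $c$ is identified with $c$ times the empty diagram. Then $\Lambda=2\Lambda$ forces $\Lambda=0$, but no degree-zero kernel is lost.

**Definition 16.** The linear prop $\mathsf{GGI}^{\rm lin}$ extends $\mathsf{GGI}$ by an effect $\nu:1\to0$, standing for the function $x$. Put
$$\partial=-2\pi i\int ds\,dt\;\nu(t)\,b(s,t)\,|s\rangle,$$
which stands for $-\delta'$. The additional equations are:

| Rule | Equations |
|---|---|
| (N1) | $\nu(x+y)=\nu(x)+\nu(y)$, $\quad\nu(rx)=r\,\nu(x)$, $\quad\nu(1)=1$ |
| (N2) | $\nu\circ\partial=1$ |
| (N3) | $g(x+\partial)=-2\pi\,\nu(x)\,g(x)$ |

In (N3), the state $\partial$ is plugged into the second input of $(x,s)\mapsto g(x+s)$.

By (N1), any complex polynomial $P$ can be used as a factor in a weight. Consider a term with weight $P\,\mathrm e(Q)$. If the Hessian of $Q_w$ is singular, its value is $0$. Otherwise its value is the distribution with transform
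$$\lim_{\varepsilon\downarrow0}\int P(v)\,\mathrm e(Q_w(v))\exp(-\pi\varepsilon|v|^2)\,dv.$$

Let $\mathsf{PolyKer}(n,m)$ be the linear span of all derivatives of polynomial multiples of Gaussian kernels on $\mathbb R^{n+m}$.

**Theorem 17.** *The value map is a well-defined linear bijection $\mathsf{GGI}^{\rm lin}(n,m)\to\mathsf{PolyKer}(n,m)$. For circuits built from tame Gaussian diagrams, creation and annihilation operators, and linear combinations, the value is the kernel of the usual operator.*

The calculus is therefore complete, with exact amplitudes, for Gaussian circuits with Fock inputs and photon-counting outcomes. It also covers states of finite stellar rank [21] and cat states.

## A Proofs

### A.1 Proofs of Section 3

For admissible $Q$ with invertible Hessian $H$ and complex critical point $v_*$, put
$$I(Q)=\det(-iH)^{-1/2}\,\mathrm e(Q(v_*)).$$
The root is the product of the principal roots of the eigenvalues. These lie in the closed right half-plane, so $I$ is continuous. When $\operatorname{Im}H\succ0$, it equals $\int\mathrm e(Q)$. Adding $i\varepsilon|v|^2/2$ and taking a limit shows that $I(Q\circ T)=|\det T|^{-1}I(Q)$ for real affine bijections $T$.

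Now fix a term. Let $H$ be the Hessian of $Q_w$, which is independent of $w$. Let $K$ be its real kernel and $k=\dim K$.

If $Hv=0$, then $\bar v^{\mathsf T}(\operatorname{Im}H)v=0$, so both $\operatorname{Im}H$ and $\operatorname{Re}H$ kill $v$. Hence $\ker H=K\otimes\mathbb C$. Moreover, $\operatorname{Im}H$ is the sum of the positive semidefinite Hessians of $\operatorname{Im}Q$ and $|F|^2/2$. So $K$ is killed by the linear part of $F$ and by the Hessian of $Q$.

It follows that $Q_w(v+\kappa)=Q_w(v)+\mu(\kappa)$ for $\kappa\in K$. The linear form $\mu$ is independent of $w$, and is real by admissibility. It vanishes exactly when $Q_w$ has a complex critical point. Integrating along $K$ gives
$$J_\varepsilon(w)=c\,\varepsilon^{-k/2}\exp(-\pi|\mu|^2/\varepsilon)\,\big(I(Q_w|_{K^\perp})+o(1)\big).\tag{1}$$

Define the **invariant** of the term to be $0$ if $c=0$ or $\mu\neq0$. Otherwise it is $(k,\Phi)$, where $\Phi(w)=c\,I(Q_w|_{K^\perp})$, taken up to a positive constant if $k\geq1$. In that case, any real complement of $K$, with any Lebesgue measure, gives the same invariant.

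**Lemma 18.** *Write $v=(v',t)$, and suppose the block $H_t$ of $H$ belonging to the variables $t$ is invertible. Let $Q'_w(v')$ be the critical value of $Q_w$ in $t$, and suppose it is admissible. Replacing $(c,Q_w)$ by $(c\det(-iH_t)^{-1/2},Q'_w)$ preserves the invariant.*

*Proof.* Projection to $v'$ is a bijection between the critical sets, and between the kernels $K$ and $K'$ of the Hessians. It therefore preserves $k$ and whether $\mu$ vanishes.

Choose a complement $U$ of $K'$. Then $U\times\{t\text{-space}\}$ is a complement of $K$, so by restriction we may assume $K=0$. Add $i\varepsilon|v|^2/2$ to $Q_w$, integrate first in $t$ by Fubini, and let $\varepsilon\to0$. Continuity of $I$ gives the claim. ∎

**Lemma 19.** *Provably equal diagrams have the same invariant.*

*Proof.* When an axiom is applied inside a diagram, affine forms are substituted for its inputs. Its integration variables occur in the rest of the term only through its outputs.

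Rules (A), (S), (B) and (G) change neither $F$ nor the function $c\,\mathrm e(Q)$. Rule (I1) is a change of variables with the correct Jacobian. Both sides of (Z) have $c=0$. The left side of (I3) has $\mu\neq0$ in every context.

Rules (I4) and (I5) are instances of Lemma 18, with $H_t=\pm1$ and $H_t=\beta+i$.

For (I2), we have $Q_w=R_w(v',s)+st$. The $(s,t)$ block is $\left(\begin{smallmatrix}\alpha&1\\1&0\end{smallmatrix}\right)$ for some $\alpha$, and the critical value is $R_w(v',0)$. The eigenvalues of $-i$ times this block are reciprocal, so the determinant factor is $1$. ∎

**Lemma 20.** *Weights defining the same non-zero function are provably equal.*

*Proof.* The two functions are $c\,\mathrm e(R)\prod g(\ell_j)$ and $c'\mathrm e(R')\prod g(\ell'_j)$, with $R,R'$ real. Both $R-R'$ and $\sum\ell_j^2-\sum\ell_j'^2$ are constant.

By (B), each product of $b$'s expands to a scalar times
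$$\prod_{i\leq j}b(r_{ij}v_i,v_j)\prod_ib(r_iv_i,1),$$
where the $r_{ij},r_i$ are the common non-constant coefficients of $R$ and $R'$.

By (G), we may insert constant factors $g(r)$ with compensating scalars. We can thus make the two lists of forms equally long, of length at least two, and with equal sums of squares. Their coefficient matrices, including constant terms, then have the same Gram matrix. Hence they differ by an orthogonal matrix.

Such a matrix is a product of plane rotations and permutations, which (G) and reordering implement. The remaining scalars agree because the functions do. ∎

**Lemma 21.** *Every state is provably equal to $0|0\rangle$ or to a normal form $\Lambda^k\,c\int dy\,\mathrm e(Q(y))|f(y)\rangle$, with $c\ne0$ and $f$ injective.*

*Proof.* In the presence of the scalar $0$, rule (Z) replaces every affine form by $0$. Also
$$0\cdot\Lambda=0\cdot\int dt\,b(t,1)=0.$$
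So any state containing the scalar $0$ equals $0|0\rangle$.

Otherwise, Lemma 20 lets us treat weights as functions. Rule (I1) gives the elementary changes of integration variables, and hence all invertible affine changes. If $f$ is not injective, arrange that it is independent of a variable $t$, and write
$$Q=R(y')+t\,\ell(y')+\alpha t^2/2.$$

If $\operatorname{Im}\alpha>0$, a real translation and rescaling of $t$ give $\operatorname{Im}Q=t^2/2+(\text{a function of }y')$. Then (I5) eliminates $t$.

If $\operatorname{Im}\alpha=0$, admissibility forces $\ell$ to be real, and there are four cases.

- If $\alpha\ne0$, complete the square, rescale, and apply (I4).
- If $\alpha=0$ and $\ell$ is non-constant, make $\ell$ a coordinate and apply (I2).
- If $\alpha=0$ and $\ell$ is a non-zero constant, rescale and apply (I3).
- If $\alpha=0$ and $\ell=0$, extract a factor $\Lambda$.

Each step produces zero or reduces the number of integration variables. ∎

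*Proof of Proposition 2 and Theorem 5.* A normal form has invariant $(k,\hat u)$, where $u$ is the Gaussian kernel with data $(c,Q,f)$. Equation (1) and Lemmas 19 and 21 now prove Proposition 2. They also show that the value map is well defined and surjective.

For injectivity, it suffices to compare names. Two normal forms with equal values have the same $k$ and the same support. After a change of variables they have the same $f$, and their weights differ by a factor $r>0$, with $r=1$ if $k=0$. Lemma 20 and $r\Lambda=\Lambda$ show that they are provably equal.

Finally, the kernel $(c,Q,F)$ is the value of
$$D_u=\Big(x\mapsto c\int dv\,dt\;\mathrm e\big(Q(v)+t\cdot(x-F_{\rm in}v)\big)|F_{\rm out}v\rangle\Big).$$
By (I1) and (I2), the name of $D_{u'}\circ D_u$ reduces to the term in Definition 3. Similarly, $D_u\oplus D_{u'}$ has value $u\otimes u'$. So Definition 3 is the compact prop structure transported along the bijection. ∎

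*Proof of Proposition 6.* Let $\psi$ be a normalisable Gaussian state, and let $T$ be the operator with kernel $u$. The diagram $D_u\circ\psi$ reduces to
$$c\int dv\,\mathrm e(Q(v))\,\psi(F_{\rm in}v)\,|F_{\rm out}v\rangle.$$
Since $F$ is injective, its integral against $\varphi_w$ converges absolutely. Its value is thus $T\psi$, of degree $0$. If $D_u$ is tame, this is again a normalisable Gaussian.

For tame $D,D'$, it follows that $D'\circ D\circ\varphi_w$ has value $T'T\varphi_w$. By the same calculation applied to $D'\circ D$, this composite has degree $0$ and agrees with $T'T$ on every $\varphi_w$. Density finishes the argument. For monoidal products, the tensor product of continuous operators on Schwartz spaces is continuous. ∎

*Proof of Proposition 9.* The chain rule shows that $L$ takes substitution of terms to relational composition, and $L$ clearly preserves $\oplus$. It also respects each axiom. Rules (A), (S), (B), (G) preserve $dQ$, and (I1) changes variables. Rules (I2), (I4), (I5) solve the critical equations for the eliminated variables. Both sides of (Z) and (I3) give the empty relation.

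Bending a wire negates its momentum, so we may consider states. For a normal form with support $X$ and direction space $X_0$, regard $Q$ as a function on $X$. Then
$$L=\{(q,p):q\in X_{\mathbb C},\ p|_{X_0}=dQ(q)\}.$$
This is affine Lagrangian. On its direction space, $h(q,p)=\bar q^{\mathsf T}(\operatorname{Im}\operatorname{Hess}Q)q\geq0$. A minimiser of $\operatorname{Im}Q$ supplies a real point. Also $L$ determines $X$ and $dQ$, hence the normal form up to $c\Lambda^j$.

Conversely, let $L$ be positive, with real point $(q_0,p_0)$ and direction space $L_0$. By Cauchy–Schwarz, a vector $v\in L_0$ with $h(v)=0$ satisfies $\omega(w,\bar v)=0$ for all $w\in L_0$. Hence
$$v\in L_0,\quad h(v)=0\quad\Longrightarrow\quad\bar v\in L_0.\tag{2}$$
In particular, $\{p:(0,p)\in L_0\}$ is closed under conjugation. Its annihilator, which is the position projection of $L_0$, is therefore the complexification of a real subspace $X_0$.

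The Lagrangian $L_0$ now defines a symmetric form $B$ on $X_0$, with $\operatorname{Im}B\succeq0$. The polynomial $Q(q_0+y)=p_0\cdot y+B(y,y)/2$ is admissible and gives $L$. ∎

### A.2 Proofs of Section 4

*Proof of Theorem 10.* The equations (C) follow in $\mathsf{GGI}$ from (B) and (I1)–(I5), so the interpretation is sound. The cap $\delta(x-x')$ satisfies the snake equations by (I1) and (C). Zero diagrams are handled as before, using $0\cdot\Lambda=0\cdot\delta(0)=0\cdot\delta(1)=0$.

In a state, remove each factor $\delta(\ell)$ by (C), first making $\ell$ a coordinate if it is non-constant. Unless the state is zero, the remaining weight is a positive scalar times a product of $g$'s. For such weights, the proof of Lemma 20 uses only (S) and (G).

A variable $t$ absent from the outputs is now either absent from the weight, giving $\Lambda$, or can be changed so that it occurs only in $g(t)$, giving $1$. We reach exactly the normal forms whose kernels are positive measures. Their uniqueness follows as in Theorem 5. ∎

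### A.3 Proofs of Section 5

Replacing $c$ by $\bar c$ and $b(x,y)$ by $b(-x,y)$ conjugates values. Hence doubling respects the pure equations, by Theorem 5.

For (D1), write the cap as $\int dt\,\mathrm e(t(x-x'))$. The squeezing gate is absorbed by rescaling $t$, and the translation cancels. The shear and the two-mode gate are absorbed by translating integration variables. The Fourier case follows from (I2). Equations (D2)–(D4) are immediate, so the interpretation is sound.

Under $L$, the squeezing and two-mode gates, together with permutations, give all invertible real linear changes of position. Conjugating the shear by these gives all symmetric shears. Together with $\mathcal F$ and translations, these generate the real affine symplectic group. Thus **every real affine symplectomorphism is $L(U)$ for a circuit $U$ erased by discarding**.

For a pure state $\psi:0\to n+m$, write $\operatorname{tr}\psi=(1_n\oplus d^{\oplus m})\circ\psi$. Call $\psi$ **minimal** if it has degree $0$ and the direction space $L_0$ of $L(\psi)$ satisfies $L_0\cap V_m=0$.

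**Lemma 22.** *Every state of $\mathsf{GGI}^{\rm mix}$ equals $0|0\rangle$ or $\lambda^a\operatorname{tr}\psi$ with $\psi$ minimal.*

*Proof.* Moving all discards to the end gives some $\operatorname{tr}\psi$. If $\psi$ is zero, it equals $0(|0\rangle\oplus\mathrm{vac}^{\oplus m})$, and (D2) applies. Otherwise extract its powers of $\Lambda$, using (D3).

Suppose $0\neq v\in L_0\cap V_m$. If $h(v)>0$, the real and imaginary parts of $v$ span a symplectic plane. A real symplectic map of $V_m$ then takes $\mathbb Cv$ to the line $\mathbb C(1,i)$ in the last mode. If $h(v)=0$, equation (2) lets us choose $v$ real, and we map it to $(0,1)$ in the last mode.

In either case $\mathbb Cv\subseteq L_0\subseteq v^\omega$, so $L_0$ splits off that line. Since $L(\psi)$ has a real point, a real translation then puts it in the form $L'\times L(\chi)$. Here $\chi$ is $\mathrm{vac}$ or $|0\rangle$, and $L'$ is positive.

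By Proposition 9, there are a circuit $U$ and a degree-zero state $\psi'$ with
$$(1\oplus U)\psi=c\Lambda^j(\psi'\oplus\chi).$$
Discarding erases $U$ and turns $\chi$ into $1$ or $\lambda$. This reduces $m$, and we conclude by induction. ∎

**Lemma 23.** *If $\psi$ is minimal, then $\rho=[\![\operatorname{tr}\psi]\!]$ has degree $0$ and satisfies Choi's condition.*

*Proof.* Take a normal form for $\psi$, with outputs $(f_1,f_2)$ and constant absorbed into $Q$. Then $\rho$ is the value of
$$\int dy\,dy'\,dt\;\mathrm e\big(Q(y)-\bar Q(y')+t\cdot(f_2y-f_2y')\big)|f_1y,f_1y'\rangle.$$
Let $(y,y',t)$ lie in the real kernel $K$, and let $f_1,f_2$ denote linear parts for the moment. Then $f_1y=0$ and $(\operatorname{Hess}Q)y+f_2^{\mathsf T}t=0$. These equations say that $(f_2y,-t)\in L_0\cap V_m$.

Minimality gives $t=0$ and $f_2y=0$, so $y=0$ by injectivity. The conjugate equations give $y'=0$. Thus $K=0$, and $\rho$ has degree $0$.

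For $\varphi$ in the span of the $\varphi_w$, the number $\rho(\varphi\otimes\bar\varphi)$ is the limit of
$$\int dt\,\exp(-\pi\varepsilon|t|^2)\left|\int dy\;\mathrm e\big(Q(y)+t\cdot f_2y\big)\,\varphi(f_1y)\exp(-\pi\varepsilon|y|^2)\right|^2\geq0.$$
Density gives the inequality for all $\varphi$. ∎

**Lemma 24.** *Let $\psi,\psi'$ be minimal, and let $\rho,\rho'$ be the values of their traces. If $L(\rho)=L(\rho')$, then provably $\operatorname{tr}\psi=c\Lambda^j\operatorname{tr}\psi'$ for some $c>0$ and $j\in\mathbb N$.*

*Proof.* By minimality, $L(\psi)$ is the graph of an affine map $T:C\to V_m$, where $C\subseteq V_n$. This map is onto, since the symplectic annihilator of the image of its linear part is $L_0\cap V_m=0$.

Conjugating a diagram acts on its relation by $\tau(q,p)=(\bar q,-\bar p)$. The cap equates positions and opposes momenta. Therefore
$$(v,\tau v')\in L(\rho)\quad\Longleftrightarrow\quad v,v'\in C\ \text{ and }\ Tv=\overline{Tv'}.\tag{3}$$

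The domain of this relation is $C$. Two points of $C$ have the same image under $T$ exactly when they have a common partner in (3). So the map $T'$ belonging to $\psi'$ has the same domain and fibres as $T$. Hence $T'=ST$ for a complex affine bijection $S$.

By (3) and surjectivity, $S$ commutes with conjugation, so it is real. Since both graphs are Lagrangian, the linear parts satisfy
$$\omega(Tv,Tw)=-\omega(v,w)=\omega(T'v,T'w).$$
So $S$ is symplectic.

Choose a circuit $U$ implementing $S$. Proposition 9 gives $(1\oplus U)\psi=c\Lambda^j\psi'$. Discard the last $m$ wires and apply (D4). ∎

*Proof of Theorem 12.* By bending wires, it suffices to treat states. Lemmas 22 and 23 show that values lie in $\mathsf{CPKer}$, and that every state of value zero equals $0|0\rangle$.

**Injectivity.** Suppose $\lambda^a\operatorname{tr}\psi$ and $\lambda^{a'}\operatorname{tr}\psi'$ have equal values, with $\psi,\psi'$ minimal. Lemma 23 gives $a=a'$ and shows that $\rho,\rho'$ are proportional. By Lemma 24, $\operatorname{tr}\psi=c\Lambda^j\operatorname{tr}\psi'$. Comparing degrees gives $j=0$.

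If $a=0$, comparing values gives $c=1$. If $a>0$, composing the squeezing case of (D1) with $|0\rangle$ gives $c\lambda=\lambda$. In both cases the diagrams are provably equal.

**Surjectivity.** Powers of $\Lambda$ are supplied by $\lambda$. So let $\rho$ be a Gaussian kernel satisfying Choi's condition.

The form $\rho(\varphi\otimes\bar\varphi')$ is Hermitian, so the support of $\rho$ is symmetric. By Cauchy–Schwarz, if the support contains $(x,x')$, it contains $(x,x)$. Being affine, it therefore has the form $\{(x,x')\in X^2:x-x'\in Y\}$, with $Y$ a subspace of the direction space of $X$. In suitable affine coordinates $x=(a,y,o)$,
$$\rho=\delta(o)\,\delta(o')\,\delta(a-a')\,\kappa(a,y,y'),$$
where $\kappa$ is a bounded exponential of a quadratic polynomial.

Testing against functions concentrated near one value of $a$ shows that each $\kappa(a,\cdot,\cdot)$ is a positive semidefinite kernel. Hermitian symmetry lets us write
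$$\kappa=\exp\big(p(a,y)+\overline{p(a,y')}+2\pi\,y^{\mathsf T}My'\big),$$
with $p$ quadratic and $M$ Hermitian. Then $\exp(2\pi y^{\mathsf T}My')$ is positive semidefinite, and its mixed second derivative at the origin shows that $M\succeq0$.

Choose a complex matrix $B$, with $l$ rows, such that $y^{\mathsf T}My'=By\cdot\overline{By'}$. For $t\in\mathbb R^l$, use the Bargmann kernel to define
$$\psi_0(a,y,t)=2^{l/4}\exp\big(p(a,y)-\pi\,t\cdot t+2\sqrt2\,\pi\,t\cdot By-\pi\,By\cdot By\big).$$
Completing squares gives
$$\int\psi_0(a,y,t)\overline{\psi_0(a,y',t)}\,dt=\kappa(a,y,y'),$$
$$|\psi_0|^2=2^{l/2}\,\kappa(a,y,y)\exp\big(-2\pi|t-\sqrt2\operatorname{Re}By|^2\big).$$
The second identity shows that $\psi_0$ is bounded, so it is a weight. By the first identity and (I2), discarding the last two blocks of
$$\int da\,dy\,dt\;\psi_0(a,y,t)\,|a,y,0;\,a,t\rangle$$
gives the value $\rho$. ∎

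*Proof of Corollary 13.* By Proposition 9 and the isomorphism $\mathsf{GSA}^+_{\mathbb C}\cong\mathsf{AffLagRel}^+_{\mathbb C}$ of [1], the prop in question is $\mathsf{GGI}^{\rm mix}$ modulo $\lambda=1$ and $c=1$ for $c\neq0$. Applying $L$ after doubling respects these equations and reaches all the stated generators. Lemmas 22–24 show that the resulting morphism is faithful. ∎

*Proof of Proposition 14.* To a mixed diagram, associate the degree of the pure diagram obtained by leaving its discarded wires open. Pure equations and (D4) preserve this degree.

Erasing an isometry changes the pure diagram by postcomposition with that isometry. Composition cannot lower the degree of a diagram that stays non-zero, and an isometry has a left inverse. So the degree is unchanged. This covers (D1) and (D2) as well. However, $\lambda^2$ is assigned degree $0$, whereas $\Lambda$ is assigned degree $1$. ∎

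### A.4 Proofs of Section 6

*Proof of Theorem 17.* We first work with the transform of the value, and then show that it is the transform of a distribution.

**Soundness.** If $K=0$, the defining limit is $I(Q_w)$ times the Wick average of $P$, with mean $v_*$ and covariance $(i/2\pi)H^{-1}$. This expression is continuous in $Q_w$.

The arguments for change of variables and for Lemma 18 therefore apply with polynomial factors. Eliminating a block $t$ now also replaces $P$ by its Wick average over that block. Both operations preserve whether $K=0$. We check the axioms as follows.

- In (I4) and (I5), the eliminated variable does not occur in $P$.
- In (I2), only $s$ can occur in $P$, and it has mean and variance zero.
- In (N2), the average of $st$ is $i/2\pi$.
- In (N3), with input form $\ell$, the mean of $t$ is $-i\ell$.
- Both sides of (Z) and (I3) have value zero, and the other rules are immediate.

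It remains to normalise states. Write $\mathcal T[P]=\int dv\,P\,\mathrm e(Q)|F(v)\rangle$.

**Degenerate terms.** If $K\ne0$, choose a coordinate $t$ along $K$. Then $\mathcal T[P]$ is a combination of terms with a factor $M_j=\int dt\,\nu(t)^j\,\mathrm e(\mu t)$, for some real $\mu$.

If $\mu=0$, rescaling gives $M_j=2^{j+1}M_j$. Otherwise, translating by $1/(2\mu)$ expresses $2M_j$ as a combination of the $M_{j'}$ with $j'<j$. In both cases every $M_j$ is provably zero.

**Integration by parts.** Rules (I1), (I2) and (N1) give
$$\mathrm{copy}\circ\partial=\partial\oplus|0\rangle+|0\rangle\oplus\partial,\qquad\mathrm{delete}\circ\partial=0,\qquad|r\partial\rangle=r\,\partial,\qquad b(x,\partial)=2\pi i\,\nu(x).$$
For the first identity, observe that
$$\int ds\,dt\,\nu(t)\,\mathrm e(st)|s,s\rangle=\int ds\,ds'\,dt\,dt'\,\nu(t+t')\,\mathrm e(st+s't')|s,s'\rangle,$$
and expand $\nu(t+t')$. The second and fourth follow by integrating out $s$ and $t$ with (I2). The third follows from the substitution $(s,t)\mapsto(s/r,rt)$, or from the second identity if $r=0$.

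Together with (N2) and (N3), these identities say that plugging $\partial$ into an input differentiates the weight at zero, by the product rule. An occurrence of that input in an output contributes a multiple of $-\nabla$, where $\nabla=-(z\mapsto|z+\partial\rangle)$.

Put $\hat x=(z\mapsto\nu(z)|z\rangle)$ and $A=\nabla-2\pi\hat x$. In $\mathcal T[P]$, replace $v$ by $v+s\xi$, where $\xi$ is real and $s$ is a new input. By (I1), the result does not depend on $s$, so plugging in $\partial$ gives zero. Let $\eta$ be the image of $\xi$ under the linear part of $F$, and let $Q_0=Q+\frac i2|F|^2$. Expanding gives the provable equation
$$\sum_j\eta_jA_j\,\mathcal T[P]=\mathcal T\big[\partial_\xi P+2\pi i\,P\,\partial_\xi Q_0\big].\tag{4}$$

**Normal form.** If $K=0$, the forms $\partial_\xi Q_0$ and $1$ span all complex affine forms. By (4) and induction on $\deg P$, we obtain $\mathcal T[P]=p(A)\mathcal T[1]$ for a polynomial $p$. The $A_j$ commute because they act on different wires.

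The diagram $\mathcal T[1]$ has degree $0$ in $\mathsf{GGI}$. By Theorem 5, every state thus reduces to a finite sum $\sum_up_u(A)\,u$, over fixed representatives $u$ of the proportionality classes of Gaussian kernels.

**Uniqueness.** In the term $\nabla_j\mathcal T[P]$, the variable $t$ coming from $\partial$ has mean $-iF_j-w_j$. Eliminating it with $s$ shows that $A_j$ multiplies transforms by $-2\pi iw_j$. Also $\hat x_j$ acts on transforms as $\partial_{w_j}/2\pi i$.

These are the actions of $\partial_{z_j}-2\pi z_j$ and $z_j$ on distributions. Hence all values exist, and they are exactly the elements of $\mathsf{PolyKer}$. The normal form has transform
$$\sum_up_u(-2\pi iw)\,\hat u(w).$$
The $\hat u$ are exponentials of quadratic polynomials with non-constant pairwise differences.

Such exponentials are linearly independent over the polynomials. Indeed, restrict a relation to a generic line, divide by one exponential, differentiate until its polynomial coefficient vanishes, and induct on the number of terms. Thus the value determines every $p_u$.

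**Circuits.** Creation and annihilation operators are multiples of $\nabla\mp2\pi\hat x$, so they act correctly on values. They preserve finite sums of polynomial multiples of normalisable Gaussians.

A tame Gaussian diagram acts correctly on such states, by the absolutely convergent integral in the proof of Proposition 6. It also preserves this class, since $\mathcal T[P]=p(A)\mathcal T[1]$.

A circuit $D$ therefore acts correctly on every $\varphi_w$. The transform of its name at $(w,w')$ is, by definition, the transform of $D\circ\varphi_w$ at $w'$. Its value is thus the kernel of the usual operator. ∎
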